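# Optimal Collapsing Thresholds under Local Ricci Bounded Covering Geometry

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $M$ be a compact $n$-manifold with $\operatorname{Ric}\ge-(n-1)$ whose unit balls have rewinding volume at least $v$. Rong proved that if $M$ is $\epsilon(n,v)$-close to a manifold $N$ of bounded geometry, then $M$ is an infra-nil bundle over $N$. We determine the best constant $\epsilon(n,v)$ in every dimension, up to a factor depending only on $n$: it is $v^{1/2}$ for $n=2,3$, $v\log(1/v)$ for $n=4$, and $v$ for $n\ge5$. When $N$ is a point, it is $v^{1/2}$ for $n\le5$ and $v^{(n-3)/(n-1)}$ for $n\ge5$. We also disprove the extension of the theorem to arbitrary limit spaces that Rong conjectured.

## 0. Introduction

The *rewinding volume* $\widetilde{\operatorname{vol}}(B_r(x))$ of a ball is the volume of $B_r(\tilde x)$, where $\tilde x$ lies over $x$ in the Riemannian universal cover of $B_r(x)$. Lower bounds on this quantity and on Ricci curvature can replace bounded sectional curvature in two basic results of collapsing theory. We abbreviate "Gromov–Hausdorff approximation" to GHA.

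**Theorem 0.1** ([HKRX], [Ro, Theorem A]). *For some $\epsilon(n,v)>0$, every compact $n$-manifold with $\operatorname{Ric}\ge-(n-1)$ and diameter less than $\epsilon(n,v)$, whose universal cover contains a unit ball of volume at least $v$, is diffeomorphic to an infra-nilmanifold.*

**Theorem 0.2** ([Ro, Theorem B], extending [Hu]). *Let $M^n$ and $N^m$ be compact manifolds with*
$$\operatorname{Ric}_M\ge-(n-1),\quad|\sec_N|\le1,\quad\operatorname{injrad}(N)\ge1,\quad d_{GH}(M,N)<\epsilon.\tag{0.2.1}$$
*If $\widetilde{\operatorname{vol}}(B_1(x))\ge v$ for all $x\in M$ and $\epsilon\le\epsilon(n,v)$, then $M$ is a smooth bundle over $N$ with infra-nil fiber and affine structural group. The projection is a $\Psi(\epsilon|n,v)$-GHA, where $\Psi\to0$ as $\epsilon\to0$.*

Wang [Wa1] extended both results to RCD spaces, and further fibration theorems appear in [HHWZ] and [Wa2]. There too, the non-collapsing or regularity hypothesis is fixed before $\epsilon$ is chosen. To our knowledge, no rate for $\epsilon(n,v)$ was known. We show that the local covers may collapse as well, and we find exactly how fast.

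For $n\ge2$, put
$$\alpha(n)=\begin{cases}2,&n\le5,\\ \frac{n-1}{n-3},&n\ge5,\end{cases}\qquad\qquad
\varphi_n(\epsilon)=\begin{cases}\epsilon^2,&n=2,3,\\ \epsilon/\log(2+\epsilon^{-1}),&n=4,\\ \epsilon,&n\ge5.\end{cases}$$

**Theorem A** (Optimal infra-nil theorem). *There is $C(n)$ such that a compact $n$-manifold $M$ with*
$$\operatorname{Ric}_M\ge-(n-1),\qquad\operatorname{vol}(B_1(\tilde p))\ge C(n)\operatorname{diam}(M)^{\alpha(n)}\quad\text{for some }\tilde p\in\tilde M$$
*is diffeomorphic to an infra-nilmanifold. If $C(n)$ is replaced by a small $c(n)>0$, there are counterexamples of arbitrarily small diameter.*

**Theorem B** (Optimal nilpotent fiber bundles). *There is $C(n)$ with the following property. If compact manifolds $M^n$ and $N^m$, $m\ge0$, satisfy (0.2.1) and*
$$\widetilde{\operatorname{vol}}(B_1(x))\ge C(n)\,\varphi_n(\epsilon)\quad\text{for all }x\in M,$$
*then there is a smooth bundle map $M\to N$ with infra-nil fiber and affine structural group, and it is a $C(n)\epsilon$-GHA. If the constant in the hypothesis is replaced by a small $c(n)>0$, then for every small $\epsilon$ there is a pair $M,N$ admitting no infra-nil bundle map.*

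**Remark 0.3.** The constant in Theorem 0.2 is uniform in $m$, and Theorem B is optimal in that sense. For a prescribed $m$, our results are optimal when $m=0$, when $(n,m)=(3,1)$ or $(4,3)$, and when $4\le m<n$. We make no such claim for the other pairs.

One may next try to remove the hypothesis on the base. Conjecture 0.6 of [Ro] has two parts. The first assumes that the local covers are almost Euclidean at all small scales, and its topological conclusion was proved in [Wa2]. The second keeps only the volume hypothesis of Theorem 0.2.

**Conjecture 0.4** ([Ro, (0.6.2)]). Suppose that compact $n$-manifolds $M_i$ collapse to a compact space $X$, with uniform lower bounds on Ricci curvature and on the rewinding volume of balls of a fixed radius. Then for large $i$ there are continuous $\epsilon_i$-GHAs $M_i\to X$, $\epsilon_i\to0$, whose fibers are finite quotients of infra-nilmanifolds. Moreover, each short geodesic loop is shortly homotopic to a nontrivial element of the fundamental group of the fiber through its base point.

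**Theorem C** (Failure over singular limits). *Let $M=(T^2\times S^2)\#\mathbb CP^2$.*

(C1) *There are metrics $g_i$ on $M$ with $\operatorname{Ric}\ge-\delta_i\to0$ that converge to a compact interval, while all unit balls in the universal covers have volume at least some $v>0$. At every point, $\pi_1(M)$ is generated by geodesic loops whose lengths tend to $0$ uniformly.*

(C2) *There is no non-constant continuous function on $M$ all of whose non-empty fibers $F$ are finite quotients of infra-nilmanifolds with $\pi_1(F)\to\pi_1(M)$ onto.*

*In particular, Conjecture 0.4 is false.*

Since $\chi(M)=1$, this manifold has no F-structure of positive rank either [CG].

Our starting point for Theorems A and B is that a volume bound produces an almost Euclidean ball of comparable radius *somewhere*. That step is not new. It is Antonelli's rank improvement argument [Ant], which rests on the rescaling theorem of Kapovitch–Wilking [KW]; compare also [KZ]. A fibration needs regularity *everywhere* and, for most of the thresholds above, at scales far below $\epsilon$. We obtain it from a Harnack inequality for the rewinding volume and from sharp bounds on the Hessian energy of splitting maps.

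Section 1 contains preliminaries and the examples proving optimality. Section 2 outlines the proof of Theorems A and B and states three auxiliary theorems, which are proved in Section 3. Section 4 completes the proof of Theorems A and B. Section 5, which is independent of the others, proves Theorem C.

## 1. Preliminaries

The positive constants $C,c$ depend only on $n$, and $A\asymp B$ means $cB\le A\le CB$. When working with a sequence we drop the index $i$, pass to subsequences freely, and let $C,c$ depend on the sequence but not on $i$. A parameter that tends to its limit "slowly" is chosen by a diagonal argument.

Manifolds have $\operatorname{Ric}\ge-(n-1)$. They may be incomplete, but all local estimates take place in relatively compact balls. We write $V(p,r)=\operatorname{vol}B_r(p)$, and $\operatorname{av}_B$ for the mean over $B$.

We use Bishop–Gromov comparison, the Cheng–Yau gradient estimate, and the Poincaré, mean value and weak Harnack inequalities [SC]. From [CC1] we use cut-off functions with bounded Laplacian, and the segment inequality: for $A_1,A_2\subset B_r(p)$ and $h\ge0$,
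$$\int_{A_1\times A_2}\Big(\int_{[y,z]}h\Big)\,dy\,dz\le Cr(\operatorname{vol}A_1+\operatorname{vol}A_2)\int_{B_{2r}(p)}h,$$
where $[y,z]$ is a minimal geodesic.

### 1.1. Splitting maps

For a harmonic map $u$ to $\mathbb R^k$ with $|\nabla u|\le C$, put
$$G=(\langle\nabla u^a,\nabla u^b\rangle),\qquad G_r=\operatorname{av}_{B_r(p)}G,\qquad e(p,r)=r^2\operatorname{av}_{B_r(p)}|\nabla^2u|^2 .$$
The Poincaré inequality gives
$$\operatorname{av}_{B_r(p)}|G-G_r|+|G_r-G_{r/2}|\le Ce(p,r)^{1/2}.\tag{1.1.1}$$

Consider a sequence of pointed $n$-manifolds $(W,p)$ and radii $r\to0$. We say that $u$ *splits* $(p,r)$, or that $(p,r)$ is *$k$-split*, if for every fixed $A$ the map $u$ is eventually defined on $B_{Ar}(p)$ and
$$\operatorname{av}_{B_{Ar}(p)}|G-I|+e(p,Ar)\to0 .$$

**Theorem 1.1.2** ([Co], [CC1], [CC2], [ChN], [CJN]). *Suppose $(r^{-1}W,p)\to Y$.*

(a) *If $Y$ contains a line, it splits along that line. A harmonic map $u$ splits $(p,r)$ if and only if $Y=\mathbb R^k\times Z$ and $(u-u(p))/r$ converges to the projection. Every Euclidean factor arises in this way, and $|du|\le1+o(1)$ in operator norm on each $B_{Ar}(p)$.*

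(b) *There is a point of $Y$ at which all tangent cones equal one Euclidean space.*

(c) *If $Y=\mathbb R^{n-1}\times Z$ and $Z$ is not a point, then $Z$ is a line or a circle, and volumes converge. In that case $(s^{-1}W,p)\to\mathbb R^n$ whenever $s/r\to0$.*

(d) *If $k=n$ and $u$ splits $(p,r)$, then $u$ is eventually a diffeomorphism of $B_r(p)$ onto its image.*

### 1.2. Local covers

Let $\pi:W\to U$ be a normal Riemannian cover with deck group $\Gamma$, and let $\pi(\tilde y)=y$. Put $\nu(r)=\#(\Gamma\tilde y\cap B_r(\tilde y))$. A point of $B_r(y)$ has at least $\nu(r)$ lifts in $B_{2r}(\tilde y)$ and at most $\nu(2r)$ lifts in $B_r(\tilde y)$. Volume doubling therefore gives, for $r\le 1$ and $h\ge0$ (cf. [KW]),
$$\nu(r)V(y,r)\asymp V(\tilde y,r),\qquad c\operatorname{av}_{B_{r/2}(y)}h\le\operatorname{av}_{B_r(\tilde y)}h\circ\pi\le C\operatorname{av}_{B_r(y)}h.\tag{1.2.1}$$
In particular, splitting maps lift to splitting maps.

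### 1.3. Finding Euclidean factors

Suppose that $u$ splits $(p,r)$ and $k<n$. By the weak $(1,1)$ inequality, there is a subset of $B_r(p)$, of at least half its volume, on which
$$\sup_{t\le r}\operatorname{av}_{B_t(q)}\big(|G-I|+r^2|\nabla^2u|^2\big)\to0$$
uniformly in $q$. We call these points *typical*. If $q$ is typical, $u$ splits $(q,t)$ for any choice of $t\le2r$.

For any $q\in B_r(p)$, define the *stopping radius*
$$t(q)=\sup\{d(q,z):z\in B_{2r}(q),\ |u(z)-u(q)|\le\tfrac12d(q,z)\}.\tag{1.3.1}$$
It is positive because $du$ has a kernel. The next lemma is a local form of the argument in [Ant] and [KW, Theorem 5.1].

**Lemma 1.3.2.** *Let $V(p,1)\ge v=v_i$, $1\le k\le n$, and $\lambda\to0$. Then there is a $k$-split pair $(q,\rho)$ with $d(p,q)\to0$ and $V(q,\rho)\ge\lambda v\rho^{k-1}$.*

*Proof.* Suppose that $(p',r)$ is $j$-split by $u$, with $j<n$. By Vitali's lemma, there are disjoint balls $B_{t_l}(q_l)$, with $q_l$ typical and $t_l=t(q_l)$, whose fivefold enlargements cover the typical points. For $l\ne l'$, (1.3.1) gives
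$$|u(q_l)-u(q_{l'})|>(t_l+t_{l'})/2 .$$
Comparing volumes in $\mathbb R^j$, we get $\sum t_l^j\le Cr^j$. Also $\sum V(q_l,t_l)\ge cV(p',r)$. Hence some $l$ satisfies
$$V(q_l,t_l)/t_l^j\ge c\,V(p',r)/r^j .$$

The limit at $(q_l,t_l)$ is $\mathbb R^j\times Z$, and (1.3.1) shows that $Z$ is not a point. A tangent cone at an interior point of a segment in $Z$ splits off $\mathbb R^{j+1}$. So for $\sigma\to0$ slowly there is a $(j+1)$-split pair $(p'',s)$, with $s=\sigma t_l$ and $d(p',p'')\le Cr$, such that
$$V(p'',s)/s^j\ge c\sigma^nV(p',r)/r^j .$$

Start from the $0$-split pair $(p,r)$, where $r\to0$ slowly and $V(p,r)\ge cr^nv$, and apply this step $k$ times. All radii are less than $1$, so raising the exponent between steps only increases the volume ratio. $\square$

### 1.4. Examples

These prove the optimality assertions in Theorems A and B. Note that $\widetilde{\operatorname{vol}}(B_1(x))$ is at least the volume of the corresponding unit ball in $\tilde M$. Note also that an infra-nil bundle over a torus or a point is aspherical.

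**Example 1.4.1.** The product of a round $S^2$ and a flat $T^{n-2}$, both of size $\delta$, is not aspherical. Unit balls in its universal cover have volume $\asymp\delta^2$. This settles Theorem A for $n\le5$ and Theorem B for $n\le3$. For $n=3$ one may also keep the circle long and take it as $N$.

**Example 1.4.2** (after Anderson [An]). Let $n\ge4$ and $a\ll\delta\le1$. Let $\chi$ be a cut-off equal to $1$ on $[0,\frac12]$ and to $0$ on $[1,\infty)$. On $\{r\ge a\}$ consider
$$w^{-1}dr^2+w\,d\tau^2+r^2g_{S^{n-2}},\qquad w=1-\chi(r/\delta)(a/r)^{n-3},\qquad\tau\in\mathbb R\big/\tfrac{4\pi a}{n-3}\mathbb Z .$$
This is the smooth Ricci flat Schwarzschild metric for $r\le\delta/2$, and it is flat for $r\ge\delta$. Glue it into $T^{n-1}\times S^1$, where $T^{n-1}$ is the cubical torus of side $4\delta$.

The resulting closed $n$-manifold $M$ has $\pi_1=\mathbb Z^{n-1}$, so it is not aspherical. It satisfies $|\operatorname{Ric}|\le Ca^{n-3}\delta^{1-n}$. Its volume form is that of the flat metric, so unit balls in $\tilde M$ have volume at least $ca$.

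Taking $a=c\delta^{(n-1)/(n-3)}$ settles Theorem A for $n\ge5$.

Now take $\delta=1$. Lift segments of $T^{n-1}$, making a detour of length $Ca$ around the hole when necessary. This gives
$$d_{GH}(M,T^{n-1})\le Ca+C\int_a^1(w^{-1/2}-1)\,dr\le\begin{cases}Ca\log(1/a),&n=4,\\ Ca,&n\ge5.\end{cases}$$
This settles Theorem B for $n\ge4$. Products with tiny flat tori give examples for all $4\le m<n$.

## 2. Outline of Proof of Theorems A and B

Assume (0.2.1). For $x\in M$, let $\pi:(W,\tilde x)\to(B_1(x),x)$ be the universal cover, with deck group $\Gamma$. We will show that balls whose radius is a large multiple of $\epsilon$ have a definite rewinding volume ratio. Theorem 0.2 then applies after rescaling.

Lemma 1.3.2 gives one non-collapsed ball in $W$. The first result moves it to every point, and this already proves Theorem B for $n\ge5$.

**Theorem 2.1** (Harnack inequality for rewinding volume). *There is $s_0(n)>0$ such that, under (0.2.1), for $y,y'\in B_{s_0}(x)$ with lifts $\tilde y,\tilde y'\in W$ and for $\epsilon\le r\le s\le s_0$,*
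$$V(\tilde y,r)\asymp V(\tilde y',r),\qquad V(y,r)/r^m\asymp V(y,s)/s^m .$$

For the other thresholds, $W$ may a priori be collapsed along circles of length $\ell\ll\epsilon$. The second result says that a splitting map with small enough Hessian energy has no critical points.

**Theorem 2.2** (Non-degeneracy). *Let $u$ split $(p,R)$ with $k=n-1$. Put*
$$\ell=V(p,R)/R^{n-1},\qquad D(r)=\frac{r^2\int_{B_r(p)}|\nabla^2u|^2}{\max\{V(p,r),\ell r^{n-1}\}} .$$
*Suppose that $\sum D(r)^{1/2}\to0$, where the sum is over the radii $r=2^{-j}R\ge\ell$, $j\ge0$. Then $du_p$ is eventually onto, and $V(p,r)\ge cr^{n-1}\min\{r,\ell\}$ for all $r\le R$.*

The thresholds $\alpha(n)$ and $\varphi_n$ arise in Section 4, where we verify this hypothesis. Unwrapping the circles then gives almost Euclidean balls immersed in $M$. The third result converts these into a bound on the rewinding volume.

**Theorem 2.3** (Immersed Euclidean balls). *There are $a(n),v_0(n)>0$ with the following property. Let $M_i$ be compact with $\operatorname{Ric}\ge-o(1)$. Suppose that for any points $x_i$ along any subsequence, a further subsequence admits local isometries $(W_i',w_i)\to(M_i,x_i)$ with $(W_i',w_i)\to\mathbb R^n$, each ball of fixed radius about $w_i$ being eventually relatively compact. Then $\widetilde{\operatorname{vol}}(B_a(x))\ge v_0$ for all $x\in M_i$ and all large $i$.*

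## 3. Proof of Theorems 2.1–2.3

### 3.1. Harmonic replacement with a sharp rate

The following lemma sharpens the harmonic replacement of [CC1]. Its last estimate is the source of the logarithm in dimension four.

**Lemma 3.1.1.** *Let $s\le\kappa\le c$ and $d(p^\pm,y)\ge s/\kappa$. Suppose that $h^\pm=d(p^\pm,\cdot)-d(p^\pm,y)$ satisfy $|h^++h^-|\le\kappa s$ on $B_{100s}(y)$. Then there is a harmonic function $b$ on $B_{70s}(y)$ with*
$$|b-h^+|\le C\kappa s,\quad|\nabla b|\le C,\quad\operatorname{av}_{B_{70s}(y)}\big||\nabla b|^2-1\big|\le C\kappa,\quad\int_0^{8s}e(y,r)\,dr\le C\kappa s .$$
*In particular, by doubling, $e(y,r)\le C\kappa s/r$ for $r\le4s$.*

*Proof.* Rescale so that $s=1$. Then $\operatorname{Ric}\ge-C\kappa^2$ and $\Delta h^\pm\le C\kappa$ weakly. The function $\phi=Ce^{-h^+}$ is bounded and satisfies $\Delta\phi\ge1$.

Let $b$ be harmonic on $B_{100}(y)$ with boundary values $h^+$. Comparison with $C\kappa\phi$ gives $h^+-b\ge-C\kappa$ and $h^-+b\ge-C\kappa$. So $w=h^+-b$ satisfies $|w|\le K=C\kappa$, and the gradient bound follows.

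Test $\Delta w\le C\kappa$ against $\zeta^2(K-w)$, where $\zeta$ is a cut-off. This gives $\operatorname{av}_{B_{70}}|\nabla w|^2\le C\kappa^2$, and hence the third estimate.

By Bochner's formula, $Q=|\nabla b|^2-1+C\kappa\phi$ satisfies $\Delta Q\ge2|\nabla^2b|^2$. The mean value inequality gives $Q\le C'\kappa$ on $B_{40}(y)$. So $P=C'\kappa-Q$ is non-negative there, and $\Delta P\le-2|\nabla^2b|^2$. Integrate against a cut-off with bounded Laplacian and use the weak Harnack inequality. We get
$$e(y,r)\le C\operatorname{av}_{B_{2r}(y)}P\le C\inf_{B_r(y)}P,\qquad r\le8 .$$

Let $\gamma$ be a minimal unit speed geodesic from $y$ to $p^-$. Then $b(\gamma(8))-b(y)\ge8-C\kappa$. On the other hand,
$$|\nabla b|\le\tfrac12(1+|\nabla b|^2)\le1+C\kappa-\tfrac12P .$$
Therefore $\int_0^8P(\gamma(r))\,dr\le C\kappa$, which gives the last estimate. $\square$

Assume (0.2.1), and fix a measurable $C\epsilon$-GHA $F:M\to N$. Near $y\in M$ put $z_y=\exp_{F(y)}^{-1}\circ F$. Suppose $\kappa=\epsilon/s+s\le c$.

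For a unit vector $\xi\in\mathbb R^m$, choose $p^\pm$ with $F(p^\pm)$ within $C\epsilon$ of $\exp_{F(y)}(\mp\xi/4)$. Hessian comparison on $N$ gives $h^\pm=\pm\langle\xi,z_y\rangle+O(\kappa s)$ on $B_{100s}(y)$. The lemma, applied with $C\kappa$, gives a function $b_\xi$.

Let $b=(b_{e_1},\dots,b_{e_m})$. The harmonic function $b_\xi-\langle\xi,b\rangle$ is $O(\kappa s)$, so its gradient is $O(\kappa)$. Polarization now gives
$$|b-z_y|\le C\kappa s,\qquad\operatorname{av}_{B_{4s}(y)}|G-I|+e(y,4s)\le C\kappa,\qquad\int_0^{8s}e(y,r)\,dr\le C\kappa s.\tag{3.1.2}$$
We call $b$ *base coordinates at scale $s$*.

### 3.2. Proof of Theorem 2.1

Fix a smooth radial $\psi:\mathbb R^k\to[0,1]$, equal to $1$ on $B_{1/8}$ and supported in $B_{1/4}$. The function $\psi-2^k\psi(2\,\cdot)$ has integral zero, so it equals $\operatorname{div}\Xi$ for a vector field $\Xi$ supported in $B_{1/4}$.

Let $u$ be harmonic, with $|\nabla u|\le C$ and with $\Xi(u/s)$ compactly supported in $B_s(y)$. Let $0\le\theta\le1$ be Lipschitz, and let $H$ be a constant matrix with $|H-I|\le\frac12$. Expanding the identity $\sum_a\int\langle\nabla(\theta\,\Xi^a(u/s)),\nabla(H^{-1}u)^a\rangle=0$ gives
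$$\Big|\int_{B_s(y)}\theta\,\big(\psi(u/s)-2^k\psi(2u/s)\big)\Big|\le C\int_{B_s(y)}\big(|G-H|+s|\langle\nabla u,\nabla\theta\rangle|\big).\tag{3.2.1}$$

We will choose $L(n)$ large and $s_0(n)$ small. By doubling, we may assume $m\ge1$ and $L\epsilon\le r\le s_0/10$. With $\chi$ as in Example 1.4.2, define
$$U(y)=\int_W\chi(d(\tilde y,z)/r)\,dz\asymp V(\tilde y,r),\qquad y\in B_{1/2}(x).$$
This does not depend on the lift $\tilde y$.

As in [CoN1] and [KW], we compare balls along a gradient flow. Let $X$ be the gradient of a harmonic function on an open subset of $M$. Its lifted flow preserves volume, so we may move $\tilde y$ and $z$ together in the integral defining $U$. The first variation formula gives
$$|XU|(y)\le\frac Cr\int_{B_r(\tilde y)}\Big(\int_{[\tilde y,z]}|\nabla X|\Big)dz .$$
The segment inequality and (1.2.1) then give
$$\operatorname{av}_{B_{r/2}(y)}|X\log U|\le C\operatorname{av}_{B_{4r}(y)}|\nabla X| .$$

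Put $\theta=\min\{1,U/U(y')\}$. Let $b$ be base coordinates at $y$ at a scale $s\ge10r$. Summing the last inequality over an $r/2$-net and using (3.1.2), we obtain
$$s\operatorname{av}_{B_s(y)}|\langle\nabla b,\nabla\theta\rangle|\le C\kappa^{1/2}.$$

Now set
$$I_\theta(y,s)=s^{-m}\int_{B_s(y)}\theta\,\psi(z_y/s),$$
and define $I_1$ in the same way with $1$ in place of $\theta$. Then $I_1(y,s)\asymp V(y,s)/s^m$. Replacing $z_y$ by $b$ costs at most $C\kappa I_1$. So (3.2.1) with $H=I$ gives
$$|I_\theta(y,s)-I_\theta(y,s/2)|+|I_1(y,s)-I_1(y,s/2)|\le C(\epsilon/s+s)^{1/2}I_1(y,s).$$

Over the scales $s=10\cdot2^jr\le64s_0$, the coefficients on the right sum to at most $\tau=C(L^{-1/2}+s_0^{1/2})$. For small $\tau$, the quantity $I_1$ therefore varies by a factor at most $2$. This proves the second assertion. Moreover, the weighted mean $\Theta=I_\theta/I_1$ varies by at most $C\tau$. The same holds at $y'$.

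Choose one of these scales with $s\in[s_0,2s_0]$. Since $\theta\ge0$ and $\theta(y')=1$, doubling gives
$$\Theta(y',10r)\ge c,\qquad\Theta(y,32s)\ge c\,\Theta(y',s),\qquad\theta(y)\ge c\,\Theta(y,10r),$$
with $c$ independent of $L$ and $s_0$. For $\tau$ small these combine to give $\theta(y)\ge c$. Exchanging $y$ and $y'$ completes the proof. $\square$

### 3.3. Proof of Theorem 2.2

Assume $u(p)=0$, and let $t=t(p)$ be given by (1.3.1) with $r=R$. Let $r_*$ be the least radius $2^{-j}R\ge2t$ with $j\ge0$, or $r_*=R$ if there is none. Then $r_*\asymp t$.

We claim that $V(p,r)\asymp\ell r^{n-1}$ for $r_*\le r\le R$, and that $u$ splits $(p,r_*)$. We may assume $r_*<R$. For $r_*\le r\le R$, the restriction of $\psi(u/r)$ to $B_{2R}(p)$ is supported in $\bar B_{r/2}(p)$. Hence
$$I(r):=r^{1-n}\int_{B_{2R}(p)}\psi(u/r)\asymp V(p,r)/r^{n-1}.$$

Descend through the dyadic radii. Suppose that $I(r)/I(R)\in[\frac12,2]$ and that $G_r$ is within $\frac12$ of the identity. Then $e(p,r)\le CD(r)$, and Bishop's inequality gives $r\ge c\ell$. If $r>r_*$, then (1.1.1) and (3.2.1), with $H=G_r$ and $\theta=1$, give
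$$\Big|\frac{I(r/2)}{I(r)}-1\Big|+|G_{r/2}-G_r|\le CD(r)^{1/2}.$$
Since $D(R)\to0$ and $D(r/2)\le CD(r)$, the sum of $D(r)^{1/2}$ over dyadic $r\ge c\ell$ still tends to $0$. So the two assumptions persist down to $r_*$. Along the way, $G_r$ tends to the identity and $e(p,r)\to0$, uniformly. This proves the claim.

The limit at $(p,r_*)$ is $\mathbb R^{n-1}\times Z$, and $Z$ is not a point because $r_*\asymp t$. By Theorem 1.1.2(c), $V(p,r_*)\ge cr_*^n$. Bishop–Gromov comparison then gives the volume bound for $r\le r_*$.

For $\sigma\to0$ slowly, $u$ splits $(p,\sigma r_*)$ and the limit there is $\mathbb R^n$. By Theorem 1.1.2(a), we can add one component to $u$ and obtain a splitting map to $\mathbb R^n$. By Theorem 1.1.2(d), $du_p$ is onto. $\square$

### 3.4. Proof of Theorem 2.3

We use Ricci flow on covers, as in [HKRX] and [HW]. Our covers are incomplete, so we prove directly the form of pseudolocality that we need; compare [Pe2] and [Ch]. Balls without a superscript refer to time $0$.

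**Lemma 3.4.1.** *Let $g(t)$, $0\le t\le1$, be a sequence of Ricci flows on $W'$ with $|\operatorname{Rm}|\le1/t$ and $\operatorname{scal}\ge-o(1)$. Suppose that $\operatorname{Ric}_{g(0)}\ge-o(1)$ and that $(W',g(0),w)\to\mathbb R^n$ as in Theorem 2.3. Then $|\operatorname{Rm}|(w,1)\to0$. For each fixed $a$, the $g(1)$-diameter of $B_a(w)$ is eventually at most $3a+C(n)$.*

*Proof.* Let $L\to\infty$ slowly. By Theorem 1.1.2, there is a smooth embedding $u_0:(B_{5L}(w),w)\to(\mathbb R^n,0)$ that distorts distances by $o(1)$ and satisfies $|du_0|\le1+o(1)$ and $\int|G-I|=o(1)$. Orient the ball by $u_0$.

On a smooth domain between $B_{4L}(w)$ and $B_{5L}(w)$, solve $\partial_tu=\Delta_{g(t)}u$ with initial and boundary values $u_0$. Then $|u|\le CL$.

*Pointwise estimates.* Write $\Box=\partial_t-\Delta$. For $z\in B_{3L}(w)$ put
$$d^*=(d_t(z,\cdot)^2+t)^{1/2}+C\sqrt t .$$
The shrinking balls lemma [ST] gives $d^*\ge d_0(z,\cdot)$ on $\{d^*\le L\}$. Also $\Box d^*\ge0$ there in the barrier sense. Where $d_t\ge\sqrt t$, this follows from Perelman's inequality $\Box d_t\ge-C/\sqrt t$ [Pe2, Lemma 8.3]. Elsewhere it follows from Laplacian comparison and the curvature bound.

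Comparing the components of $\pm(u-u_0(z))$ with $Cd^*$ on $\{d^*\le L\}$ gives
$$|u(z,t)-u_0(z)|\le C.\tag{3.4.2}$$

Let $f=\langle\xi,u\rangle$ with $|\xi|=1$. Then $\Box f^2=-2|\nabla f|^2$ and $\Box|\nabla f|^2=-2|\nabla^2f|^2$. For $\phi=\chi(d^*/L)^2$, with $\chi$ non-increasing, it follows that
$$\Box(\phi|\nabla f|^2)\le CL^{-2}|\nabla f|^2 .$$
The maximum principle for $\phi|\nabla f|^2+CL^{-2}f^2$ gives $|\nabla f|\le C$ on $B_{3L}(w)$. Inserting this bound on the right-hand side gives $|du|\le1+o(1)$ on $B_{2L}(w)\times[0,1]$.

*The Jacobian.* Let $J=\det du$, computed with respect to $g(t)$. All singular values of $du$ are at most $1+o(1)$. Hence $J\le1+o(1)$ and
$$|G-JI|\le C(1-J)+o(1).$$
Fix $A$, and let $\eta$ be the function $\exp(-\sqrt{1+|\cdot|^2})$ on $\mathbb R^n$, cut off between radii $A-1$ and $A$. Then $|\nabla^2\eta|\le C\eta+Ce^{-A}$.

By (3.4.2), $\eta(u)$ restricted to $B_L(w)$ is supported in $B_{A+C}(w)$, and $u(\cdot,t)$ has degree one over the support of $\eta$. So $\int\eta(u)J\,dv_t$ is constant in $t$, and $\int(\Delta\eta)(u)J\,dv_t=0$. Also $dv_t\le2\,dv_0$. Thus $E(t)=\int\eta(u)(1-J)\,dv_t$ satisfies
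$$E'=-\int\eta_{ab}(u)(G^{ab}-J\delta^{ab})\,dv_t-\int\eta(u)\operatorname{scal}\,dv_t\le CE+CA^ne^{-A}+o(1).$$
Since $E(0)=o(1)$ and $A$ is arbitrary, $\int_{B_a(w)}|1-J|\,dv_1\to0$ for every $a$. For $a\ge C$, the degree also gives $\operatorname{vol}_{g(1)}B_a(w)\ge c$.

*Conclusion.* Fix $K$. Cover $B_a(w)$ by $g(1)$-balls of radius $K$ centered in it, with multiplicity at most $C(n,K)$. These balls lie in $B_{a+K+C}(w)$. So on one of them, with center $z$, the mean of $|1-J|$ tends to $0$.

At time $1$, all derivatives of $\operatorname{Rm}$ and of $du$ are bounded, by Shi's estimates and interior parabolic estimates in exponential charts. Hence $J\to1$ and $G\to I$ uniformly on this ball.

Lifting radial segments, we find a neighborhood $O$ of $z$ that $u$ maps diffeomorphically and almost isometrically onto $B_{K/2}(u(z))$. The set $B_a(w)$ is connected, contains $z$, and is mapped into $B_{a+C}(0)$. So it lies well inside $O$ when $K$ is large. This gives the diameter bound. The derivative bounds and $G\to I$ give $|\operatorname{Rm}|(w,1)\to0$. $\square$

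*Proof of Theorem 2.3.* Run the Ricci flow on $M_i$. It preserves $\operatorname{scal}\ge-o(1)$. Suppose that $t|\operatorname{Rm}|$ first reaches $1$ at $(x_i,T_i)$ with $T_i\le1$. Pull the flow back to $W_i'$ and rescale $T_i$ to $1$. The initial metrics still converge to $\mathbb R^n$, by Theorem 1.1.2(c). This contradicts Lemma 3.4.1.

So the flows exist on $[0,1]$ with $|\operatorname{Rm}|\le1/t$. Choose $a(n)$ so that, by the shrinking balls lemma, $g(1)$-unit balls lie in concentric $g(0)$-balls of radius $a$, also on local covers. By Lemma 3.4.1, $\sup|\operatorname{Rm}_{g(1)}|\to0$, and there is $K(n)$ with $B_{a+1}(x)\subset B_K^{g(1)}(x)$ for all $x$ and large $i$.

By [CFG] (see [Ro, Corollary 3.5.5]), a complete $n$-manifold with $|\sec|\le1$ has $\widetilde{\operatorname{vol}}(B_{\rho(n)}(x))\ge v(n)$ for all $x$. Rescale this statement and use Bishop–Gromov comparison. In the universal cover of $B^{g(1)}_K(x)$, the $g(1)$-unit ball about $\tilde x$ then has volume at least $2v_0(n)$. So $B_a(\tilde x)$ has $g(0)$-volume at least $v_0$. The corresponding ball in the universal cover of $B_a(x)$ maps onto it by a local isometry. $\square$

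## 4. Proof of Theorems A and B

Let $\varphi=\varphi_n$ for Theorem B. For Theorem A, let $\varphi(\epsilon)=\epsilon^{\alpha(n)}$, let $N$ be a point, and let $\epsilon=\operatorname{diam}M$. When $\epsilon<1$, all unit balls in $\tilde M$ have comparable volumes, and these are the rewinding volumes.

If either theorem fails, there is a sequence satisfying (0.2.1) and
$$\widetilde{\operatorname{vol}}(B_1(x))\ge v\quad\text{for all }x,\qquad v/\varphi(\epsilon)\to\infty,$$
for which no bundle map of the required kind is an $i\epsilon$-GHA. Since $v$ is bounded, $\epsilon\to0$. We may assume that $m\le n$ is constant.

It suffices to find $a,v_0>0$ such that, for every fixed $L\ge1$ and all large $i$,
$$\widetilde{\operatorname{vol}}(B_{aL\epsilon}(x))\ge v_0(L\epsilon)^n\quad\text{for all }x\in M.\tag{4.1}$$
Indeed, fix $L$ large and rescale $M$ and $N$ by $(aL\epsilon)^{-1}$. Theorem 0.2, or Theorem 0.1 if $m=0$, gives a bundle map. In the original metric it is a $C\epsilon$-GHA, a contradiction.

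Fix an arbitrary sequence of points $x\in M$, and let $(W,\tilde x,\Gamma)$ be as in Section 2.

Suppose first that $\varphi(\epsilon)=\epsilon$. Lemma 1.3.2, with $\lambda\to0$ slowly, gives an $n$-split pair $(q,\rho)$ with $\rho\ge c\lambda v\gg\epsilon$. So $V(q,L\epsilon)\ge c(n)(L\epsilon)^n$. Theorem 2.1 gives the same bound at $\tilde x$, and (4.1) follows. If $m=n$, then (4.1) follows from volume convergence.

It remains to treat $m=0$ in all dimensions, and $1\le m<n\le4$. Note that $\varphi(r)\ge cr^2$ for small $r$.

**Step 1. A lower volume bound.** Let $\lambda\to0$ slowly. Lemma 1.3.2 gives an $(n-1)$-split pair $(q,\rho_0)$ with $V(q,\rho_0)\ge\lambda v\rho_0^{n-2}$. In particular, $\rho_0^2\ge c\lambda v\gg\varphi(\epsilon)$.

Replace $q$ by a typical point. Then $e(q,r)\le o(1)(r/\rho_0)^2$ for $r\le\rho_0$, so Theorem 2.2 applies. Together with Theorem 2.1 it gives
$$V(\tilde x,r)\ge c\,r^{n-1}\min\{r,\lambda v/\rho_0\},\qquad\epsilon\le r\le\rho_0.\tag{4.2}$$

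**Step 2. Moving the splitting to $\tilde x$.** Let $\epsilon\ll s\le\rho_0$, and let $Y$ be a limit of $(s^{-1}W,\tilde x)$. Its quotient by the limit of $\Gamma$ is $\mathbb R^m$. Lines in the quotient lift to lines. Hence $Y=\mathbb R^m\times Y'$, and the orbits are the slices $\{\cdot\}\times Y'$.

Thus $Y$ is homogeneous. By Theorem 1.1.2(b), its small balls are uniformly close, after rescaling, to balls in one $\mathbb R^j$. Iterating Euclidean coverings shows that a unit ball in $Y$ contains at most $C\sigma^{-j-1/2}$ disjoint $\sigma$-balls.

By Theorem 2.1, the maximal numbers of disjoint $\sigma s$-balls in $B_s(\tilde x)$ and in $B_s(q)$ are both comparable to $V(\tilde x,s)/V(\tilde x,\sigma s)$. Since $(q,s)$ is $(n-1)$-split, they are eventually at least $c\sigma^{1-n}$ for each fixed small $\sigma$. Hence $j\ge n-1$.

Take $s=\rho_0$. We conclude that $(\tilde x,\rho)$ is $(n-1)$-split for $\rho=\sigma\rho_0$, where $\sigma\to0$ slowly.

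Choose $R\le\epsilon^{9/10}$ with $R/\epsilon\to\infty$ so slowly that $\sigma^2\lambda v/\varphi(R)\to\infty$. Then $\rho/R\to\infty$, and (4.2) gives
$$\Lambda:=2+\frac{R^n}{V(\tilde x,R)}\le C\Big(1+\frac{R\rho}{\varphi(R)}\Big).\tag{4.3}$$

**Step 3. The energy estimate.** We claim that some map $u$ to $\mathbb R^{n-1}$ splits $(\tilde x,R)$ and satisfies
$$e(\tilde x,R)\,\Phi\to0,\qquad\text{where}\quad\Phi=\begin{cases}\Lambda^{n-3},&n\ge4,\\ \log^2\Lambda,&n\le3.\end{cases}\tag{4.4}$$

We begin with an averaging argument. Suppose that $u$ splits $(\tilde x,\rho')$ with $\rho'\gg R$, and let $R\le t\le\rho'$. The balls $B_t(p)$ with $p\in\Gamma\tilde x\cap B_{\rho'}(\tilde x)$ have equal volume and multiplicity at most $\nu(2t)$. By (1.2.1) and Theorem 2.1, the mean of $e(p,t)$ over these $p$ is at most
$$C\Big(\frac t{\rho'}\Big)^2\frac{V(x,\rho')}{V(x,t)}\,e(\tilde x,2\rho')\le C\Big(\frac t{\rho'}\Big)^{2-m}e(\tilde x,2\rho').$$

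Choose $p$ at which both $e(p,R)$ and the dyadic sum $\sum_te(p,t)^{1/2}$ are at most three times their means. This sum tends to $0$ if $m\le1$. It also tends to $0$ if $m=2$ and $e(\tilde x,2\rho')\le\epsilon^c$. In both cases $u$ splits $(p,R)$, by (1.1.1). Composing with a deck transformation, we obtain a map that splits $(\tilde x,R)$ and has
$$e(\tilde x,R)=o\big((R/\rho')^{2-m}\big)\quad(m\le1),\qquad e(\tilde x,R)\le C\epsilon^c\quad(m=2).\tag{4.5}$$

*Case $m\le1$.* Take $\rho'=\rho$. If $n\le4$, then (4.3) gives $\Lambda\le C\rho/R$, so $\Phi\le C\rho/R$.

If $n\ge5$, then $m=0$ and $\varphi(R)=R^{1+\beta}$ with $\beta=2/(n-3)\le1$. Since $\rho\le1$, (4.3) gives $\Lambda\le C(\rho/R)^\beta$, so $\Phi\le C(\rho/R)^2$. In both situations (4.5) implies (4.4).

*Case $m=2$, $n\in\{3,4\}$.* Here (4.3) gives $\Phi\le C\log^2(1/\epsilon)$. So it suffices to find $\rho'\gg R$ and a map to $\mathbb R^{n-1}$ that splits $(\tilde x,\rho')$ with $e(\tilde x,2\rho')\le\epsilon^c$. Put
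$$s=\epsilon^{2/3},\qquad\mu=\epsilon^{1/30},\qquad s'=\mu^{1/2}s,\qquad\rho'=s'/\log(1/\epsilon).$$
Let $b$ be the lift of base coordinates at $x$ at scale $s$. Here $\kappa\le2\mu^{10}$. By (3.1.2), (1.2.1) and volume comparison, $b$ splits $(\tilde x,\rho')$ with $e(\tilde x,2\rho')\le\epsilon^c$. This settles $n=3$.

For $n=4$ we need a third function. We have $s\le\rho_0$, so Step 2 applies at scale $s$ and shows that $Y'$ is not a point. Hence some $\gamma\in\Gamma$ satisfies $cs\le d(\tilde x,\gamma\tilde x)\le s$.

By the segment inequality, there is a minimal geodesic $\omega$ from $B_{\mu s}(\tilde x)$ to $B_{\mu s}(\gamma\tilde x)$ with
$$\int_\omega|\nabla^2b|\le C\mu^{-4}\kappa^{1/2}\le C\mu .$$
Since $b(\gamma\tilde x)=b(\tilde x)$, it follows that $|b-b(\tilde x)|\le C\mu s$ along $\omega$. By (3.1.2), $\pi\circ\omega$ stays within $C\mu s$ of $x$. After a deck transformation, the midpoint of $\omega$ therefore lies within $C\mu s=o(\rho')$ of $\tilde x$.

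By the Abresch–Gromoll inequality [AG], the excess function of the endpoints of $\omega$ is at most $Cs'(s'/s)^{1/3}$ on $B_{100s'}(\tilde x)$. So Lemma 3.1.1 applies at scale $s'$, with $C\mu^{1/6}$ in place of $\kappa$. It gives a harmonic function $h$ with $|h-h^+|=o(\rho')$ and $e(\tilde x,2\rho')\le\epsilon^c$.

In the limit at scale $\rho'$, the geodesic $\omega$ becomes a line and $h$ becomes its linear coordinate. The map $b$ becomes a projection to $\mathbb R^2$ that is constant on this line. By Theorem 1.1.2(a), $(b,h)$ splits $(\tilde x,\rho')$.

*Case $(n,m)=(4,3)$.* Take base coordinates $b$ at $x$ at scale $s=\sqrt\epsilon$. By (3.1.2),
$$\int_0^{8s}e(x,r)\,dr\le C\epsilon .$$
In particular $e(x,r)\le C\epsilon/r$ for $r\le4s$, so $b$ splits $(x,R)$ by (1.1.1). Theorem 2.1 gives $e(x,r)\ge c(R/r)\,e(x,R)$ for $R\le r\le s$. Integrating,
$$e(x,R)\le\frac{C\epsilon}{R\log(s/R)}=o\Big(\frac1{\log(1/\epsilon)}\Big).$$
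By (4.3), $\Phi=\Lambda\le C\log(1/\epsilon)$. So the lift of $b$ satisfies (4.4).

**Step 4. Unwrapping the circle.** Let $p\in B_{R/2}(\tilde x)$ be arbitrary, and consider Theorem 2.2 at $(p,R/2)$. There $\ell\ge cR/\Lambda$ and
$$D(r)\le Ce(\tilde x,R)(R/r)^{n-3}.$$
The sum in that theorem is therefore at most $C(e(\tilde x,R)\Phi)^{1/2}$, which tends to $0$. Hence $u$ is eventually a submersion on $B_{R/2}(\tilde x)$.

Let $\mathbb R^{n-1}\times Z$ be the limit at $(\tilde x,R)$. If $Z$ is not a point, then $(\epsilon^{-1}W,\tilde x)\to\mathbb R^n$ by Theorem 1.1.2(c), and we put $(W',w)=(W,\tilde x)$.

Suppose that $Z$ is a point. Let $O$ be the component of $\tilde x$ in
$$B_{R/2}(\tilde x)\cap\{|u-u(\tilde x)|<R/4\}.$$
Then $u$ is a proper submersion from $O$ onto a Euclidean ball. So $O$ is diffeomorphic to $D^{n-1}\times S^1$. Let $(W',w)$ be its universal cover.

By (1.2.1), the lift of $u$ splits $(w,\sigma'R)$ for $\sigma'\to0$ slowly, and we may assume $\sigma'R\gg\epsilon$. The fiber through $w$ is closed, connected and non-compact, so it leaves every relatively compact ball. The complementary factor in the limit is therefore not a point. Again $(\epsilon^{-1}W',w)\to\mathbb R^n$.

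In both cases there is a local isometry $(W',w)\to(M,x)$. The points $x$ were arbitrary, so Theorem 2.3 applies to $(L\epsilon)^{-1}M$ for every fixed $L$. This gives (4.1). Together with Section 1.4, it proves Theorems A and B. $\square$

## 5. Proof of Theorem C

### 5.1. The metrics

We insert a copy of $\mathbb CP^2$ into a smoothed cone singularity of codimension two. The cap is Perelman's [Pe1], and the slow change of cross-section follows Colding–Naber [CoN2].

By [Pe1], $\mathbb CP^2$ minus a ball has a metric with $\operatorname{Ric}>0$ and round, strictly convex boundary. The same paper shows that two manifolds with $\operatorname{Ric}>0$ can be glued along isometric boundaries, keeping $\operatorname{Ric}>0$, if the sum of the second fundamental forms is positive.

Attach to this cap an end $dr^2+\varrho(r)^2g_{S^3}$, where $\varrho$ is concave, strictly so near the seam, has small slope, and is eventually affine. We find $\lambda_0>0$ with the following property.

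(5.1.1) *For each $0<\lambda\le\lambda_0$, the manifold $\mathbb CP^2\setminus\{pt\}$ has a complete metric with $\operatorname{Ric}\ge0$ that agrees, outside a compact set, with the cone over the round $S^3$ of radius $\lambda$.*

**Lemma 5.1.2.** *Let $k_\tau$, $0\le\tau\le1$, be a smooth family of metrics on $S^3$ of equal volume, with $\operatorname{Ric}>2$. Suppose that $k_1$ is round of radius less than $\lambda_0$. Then an arbitrarily small neighborhood of the vertex of the cone over $k_0$ can be replaced by a copy of $\mathbb CP^2$ minus a ball, of arbitrarily small diameter, keeping $\operatorname{Ric}\ge0$.*

*Proof.* By Moser's theorem we may assume that all $k_\tau$ have the same volume form. Let $T$ be large and $\nu=T^{-3/2}$. On $1\le r\le e^T$ consider
$$dr^2+\varrho(r)^2k_{\tau(r)},\qquad\varrho=r^{1-\nu}.$$
Here $\tau$ is a fixed function of $T^{-1}\log r$, equal to $1$ near the inner end and to $0$ near the outer end.

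The tensor $B=\frac12k^{-1}\partial_rk$ is trace free and is $O(1/(Tr))$. Also $\varrho/r\to1$ and $\varrho'\to1$ uniformly as $T\to\infty$. For unit vectors $\xi$ tangent to $S^3$, the Riccati, Codazzi and Gauss equations give
$$\operatorname{Ric}(\partial_r,\partial_r)=-3\frac{\varrho''}\varrho-|B|^2\ge\frac\nu{r^2},\qquad|\operatorname{Ric}(\partial_r,\xi)|\le\frac C{Tr^2},\qquad\operatorname{Ric}(\xi,\xi)\ge\frac c{r^2}.$$
The constants depend on the family but not on $T$. Since $\nu\gg T^{-2}$, we have $\operatorname{Ric}>0$.

Extend $\varrho$ concavely so that it is affine outside a slightly larger interval. Multiply it by a constant close to $1$ to make the outer slope equal to $1$. The metric still has $\operatorname{Ric}\ge0$. Its outer end is the cone over $k_0$, and its inner end is a cone over a round sphere of radius less than $\lambda_0$. Cap the inner end using (5.1.1), and scale the result down. $\square$

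*Proof of (C1).* Fix $0<\beta<1$ with $(2\beta)^{1/3}<\lambda_0$.

*A slowly smoothed cone.* For small $\mu>0$ there is a smooth function $F$ on $[0,\infty)$, with $F=t$ near $0$ and $F=\beta t$ for $t\ge1$, such that
$$\beta t\le F\le\min\{t,\beta t+\mu\},\qquad F''\le\mu F,\qquad|F-tF'|\le\mu F.\tag{5.1.3}$$
To construct it, let $F_0(0)=0$ and $F_0'(t)=q(\log t)$. Here $q$ decreases from $1$ to $\beta$ on a compact interval, with $|q'|\le\beta\mu/2$. Then $F_0$ is concave, and
$$0\le F_0-tF_0'\le\frac{\beta\mu}2\int_0^t\log(t/t')\,dt'\le\frac\mu2F_0 .$$
For small $\sigma$, the function $\sigma F_0(t/\sigma)$ equals $\beta t$ plus a constant $O(\sigma)$ on $t\ge\frac12$. Cutting off this constant on $[\frac12,1]$ gives $F$.

*Creating a vertex.* Let $s(x)$ be a function on $\mathbb R^2$, smooth away from $0$. Require $s=|x|$ for $|x|\le1$, $s=2$ for $|x|\ge2$, and $1\le s\le2$ in between. On $\mathbb R^4\setminus\{0\}$, with polar coordinates $(t,\theta)$ on the second $\mathbb R^2$, consider the smooth metric
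$$g=dx^2+dt^2+f^2d\theta^2,\qquad f(x,t)=s(x)F(t/s(x)).$$
Its Ricci tensor is $-\nabla^2f/f$ in the $(x,t)$ directions and $-\Delta f/f$ in the $\theta$ direction. With $y=t/s$,
$$\nabla^2f=s^{-1}F''(y)(dt-y\,ds)^2+(F(y)-yF'(y))\nabla^2s .$$
This vanishes for $y\ge1$. Writing $r=|(x,t)|$, we get from (5.1.3)
$$\nabla^2f\le C\mu f/\min\{r,1\}^2.\tag{5.1.4}$$

On $r\le1$ the function $f$ is homogeneous of degree one. So $g$ is there the cone over a smooth metric $h_0$ on $S^3$. The functions $(1-\tau)f+\tau t$ are at least $f$, and so they also satisfy (5.1.4). They define metrics $h_\tau$ on $S^3$, with $h_1$ the unit round metric, such that
$$\operatorname{Ric}_{h_\tau}\ge2-C\mu,\qquad\operatorname{vol}h_\tau\ge\operatorname{vol}h_0,\qquad\operatorname{vol}h_0\le2\beta\operatorname{vol}h_1 .$$

Put $\lambda=1-C'\mu$ with $C'$ large. Then the family
$$k_\tau=\lambda^2(\operatorname{vol}h_0/\operatorname{vol}h_\tau)^{2/3}h_\tau$$
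satisfies the hypotheses of Lemma 5.1.2.

On $r\le1$, replace $g$ by $dr^2+\varrho^2h_0$. Here $\varrho=\lambda r$ for $r\le\frac12$, $\varrho=r$ near $1$, and $|\varrho-r|_{C^2}\le C\mu$. The new metric $g'$ has $\operatorname{Ric}\ge-C\mu$, and near the origin it is the cone over $k_0$.

*Closing up.* Scale $g'$ by a small factor $\delta$, and choose $\mu$ so small that the scaled metric has $\operatorname{Ric}\ge-\delta$. For $|x|\ge2\delta$ it does not depend on $x$. So we may repeat it periodically in $x$, with period $10\delta$ in both directions.

For $t\ge2\delta$ the metric is $dx^2+dt^2+\beta^2t^2d\theta^2$. For $t\ge1$, replace $\beta t$ by a fixed concave function that closes the surface smoothly at some $t=D$. Now divide $\mathbb R^2\times S^2$ by the group $\mathbb Z^2$ generated by
$$(x,\theta)\mapsto(x+10\delta e_1,\theta+\sqrt\delta),\qquad(x,\theta)\mapsto(x+10\delta e_2,\theta).$$
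The quotient is $T^2\times S^2$ with one vertex. Remove the vertex by Lemma 5.1.2, using a piece of diameter at most $\delta$. We obtain a smooth metric on $M$ with $\operatorname{Ric}\ge-\delta$.

The level sets of $t$ and the region $\{t\le2\delta\}$ have diameter $O(\sqrt\delta)$. So these metrics converge to $[0,D]$ as $\delta\to0$. At every point, the two generators of $\pi_1(M)$ are represented by geodesic loops of length $O(\sqrt\delta)$.

Finally, every point of the universal cover is within $O(\delta)$ of the region $\{t\ge2\delta\}$. That region is part of the product of $\mathbb R^2$ with a fixed surface. This gives the volume bound. $\square$

### 5.2. The obstruction

*Proof of (C2).* Suppose that $f$ is such a function, with image $[0,1]$ and fibers $F_t$. We use real Čech cohomology. Let $a,b$ be a basis of $H^1(M)$, and let $e\in H^2(M)$ be the class coming from $\mathbb CP^2$. Then
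$$ea=eb=0,\qquad e^2\ne0 .$$
Every proper closed subset of $M$ has $H^4=0$.

*The cohomology of a fiber.* The fiber $F_t$ is the quotient of a nilmanifold of dimension at most $4$ by a finite group $K$. Let $\mathfrak n$ be the Lie algebra of the nilmanifold. The outer action of $K$ on $\mathfrak n$ lifts to an action by automorphisms, because the inner automorphisms form a unipotent group. By Nomizu's theorem and transfer, $H^*(F_t)$ is the cohomology of $(\Lambda\mathfrak n^*)^K$.

Since $\pi_1(F_t)\to\pi_1(M)$ is onto, $a$ and $b$ give independent closed invariant elements of $\mathfrak n^*$. Their span has an invariant complement $E$ of dimension at most $2$. If $\dim E=2$, then $K$ acts nontrivially on $\Lambda^2E$, because $H^4(F_t)=0$.

Hence the algebra of invariant forms is $\Lambda(a,b)$ or $\Lambda(a,b,c)$, with $c$ of degree one. In the second case nilpotency forces $dc\in\mathbb R\,ab$. So $F_t$ has the cohomology ring of $T^2$, of $T^3$, or of a Heisenberg nilmanifold. In each of these rings, $ea=eb=0$ implies
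$$e|_{F_t}=\lambda_t\,ab|_{F_t}\quad\text{for some }\lambda_t\in\mathbb R.\tag{5.2.1}$$

*Vanishing propagates through the interior.* Let $0<t<1$. The Mayer–Vietoris map $\partial_t:H^3(F_t)\to H^4(M)$ of the sets $\{f\le t\}$ and $\{f\ge t\}$ is onto. So $H^*(F_t)$ satisfies three-dimensional Poincaré duality, and $\partial_t$ is an isomorphism.

Let $\omega\in H^2(M)$. By continuity of Čech cohomology, if $\omega$ vanishes on a fiber, then it vanishes over a neighborhood of the corresponding point of $[0,1]$.

Suppose instead that $\omega|_{F_t}\ne0$, with $0<t<1$. Choose $c\in H^1(F_t)$ with $\partial_t(\omega c)\ne0$, and extend $c$ to $f^{-1}[t-\eta,t+\eta]$ for a small $\eta$. By naturality of the Mayer–Vietoris sequence, $\partial_s(\omega c|_{F_s})$ does not depend on $s\in[t-\eta,t+\eta]$. So $\omega$ is non-zero on all nearby fibers. Consequently $\omega$ vanishes on every interior fiber or on none.

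*The contradiction.* Put $\omega_j=e-\lambda_j\,ab$ for $j=0,1$. By (5.2.1) and the previous step, $\omega_0$ vanishes on $F_t$ for all $t<1$, and $\omega_1$ vanishes on $F_t$ for all $t>0$.

Hence we can cover $[0,1]$, in order, by relatively open intervals $J_1,\dots,J_{2l}$, only consecutive ones meeting, so that $\omega_0$ vanishes over each odd interval and $\omega_1$ over each even one. Thus $M$ is the union of two open sets, with $\omega_0$ vanishing on one and $\omega_1$ on the other. It follows that $\omega_0\omega_1=0$. But $\omega_0\omega_1=e^2\ne0$. $\square$

For the metrics in (C1), the maps predicted by Conjecture 0.4 would be non-constant functions. The condition on short loops would make $\pi_1(F)\to\pi_1(M)$ onto for every fiber. This contradicts (C2), and completes the proof of Theorem C.
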